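\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=9mm,itemsep=1mm]}{\end{enumerate}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dep}{dp}

\title[Sublattices of free lattices]{Sublattices of free lattices and the continuum hypothesis}
\author{Claude}
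\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of which lattices are sublattices of free lattices and show that the usual axioms of set theory do not settle it. We give an explicit presentation of a lattice that embeds into a free lattice if and only if the continuum hypothesis holds. This lattice satisfies Whitman's condition and is finitely separable, and its countable sublattices and its two semilattice reducts all embed into free lattices. More generally we attach a lattice with these properties to every finite system of graphs. For a single graph with at most $2^{\aleph_0}$ vertices, the lattice embeds into a free lattice exactly when the graph is countably chromatic. It follows that embeddability can be changed by ccc forcing, and that for no $n$ is it determined by the sublattices of cardinality at most $\aleph_n$ or expressible in $\mathcal{L}_{\infty\aleph_n}$. On the positive side, we characterize the sublattices of free lattices in all cardinalities by the existence of a suitable order extension.
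\end{abstract}

\maketitle

\section{Introduction}
\label{sec:i}

A lattice is \emph{projective} if it is a retract of a free lattice $F(X)$. Projective lattices are sublattices of free lattices, and for finitely generated lattices the converse is a theorem of Kostinsky~\cite{Kos}, which builds on work of McKenzie~\cite{McK} and J\'onsson. In fact a finitely generated lattice embeds into a free lattice if and only if it is the image of a finitely generated free lattice under a \emph{bounded} homomorphism (one whose kernel classes have least and greatest elements) and satisfies \emph{Whitman's condition}
\begin{equation} \label{eq:W} \tag{W}
 \bigwedge S \leq \bigvee T \ \Rightarrow\ \exists s\in S\colon s\leq \bigvee T \ \text{ or }\ \exists t\in T\colon \bigwedge S\leq t
\end{equation}
for all finite non-empty subsets $S,T$; see~\cite[Corollary 5.9]{FJN}. DeMeo, Mayr and Ru\v{s}kuc~\cite{DMR} showed that boundedness can here be traded for finite generation of the kernel as a lattice. For finite lattices it can be traded for semidistributivity, by Nation's Theorem~\cite{Nat}.

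Much less is known once finite generation is dropped. The monograph of Freese, Je\v{z}ek and Nation~\cite{FJN} asks which lattices, and in particular which countable lattices, are sublattices of a free lattice. Galvin and J\'onsson~\cite{GJ} answered this for distributive lattices and proved that chains in free lattices are countable. Further necessary conditions appear in~\cite{BBGH,Chan,Rei}, and recently in the solution of Dean's problem by DeMeo and Freese~\cite{DF}. The subject of this paper is the general form of the question, with no restriction on cardinality.

For projective lattices there is a complete answer. An ordered set $Q$ is \emph{finitely separable} if for each $q\in Q$ there are finite sets $A(q)$ of elements above $q$ and $B(q)$ of elements below $q$ such that
\[ p\leq q\ \Rightarrow\ A(p)\cap B(q)\neq\emptyset. \]
Freese and Nation~\cite{FN} proved that a lattice is projective if and only if it satisfies~\eqref{eq:W}, satisfies certain finiteness conditions on join and meet covers, and is finitely separable. The last condition holds in every countable lattice. So one might hope to describe the sublattices of free lattices by algebraic conditions that can be tested on countable sublattices, together with a separation property of the order.

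We say a lattice $L$ is \emph{nearly embeddable} if
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=12mm,itemsep=1mm]
\item \label{it:N1} $L$ satisfies~\eqref{eq:W} and is finitely separable;
\item \label{it:N2} every countable sublattice of $L$ embeds into a free lattice;
\item \label{it:N3} for some set $X$, the semilattice $(L,\vee)$ embeds into $(F(X),\vee)$ and the semilattice $(L,\wedge)$ embeds into $(F(X),\wedge)$.
\end{enumerate}
Our main result is that even for such lattices, embeddability is a question of set theory:

\begin{theorem} \label{thm:CH}
For every $k\geq 1$ and every infinite set $\Omega$ there is an explicitly presented, nearly embeddable lattice $L_k(\Omega)$ of cardinality $|\Omega|$ that embeds into a free lattice if and only if $|\Omega|\leq\aleph_{k-1}$.

In particular, $L_2(\R)$ embeds into a free lattice if and only if the continuum hypothesis holds.
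\end{theorem}

Thus, if ZFC is consistent, it neither proves nor refutes that $L_2(\R)$ is a sublattice of a free lattice. We prove Theorem~\ref{thm:CH} in Section~\ref{sec:set} as a special case of the following construction.

A \emph{system of graphs} $\Gamma=(V;E_1,\dots,E_k)$ consists of a non-empty set $V$ and $k\geq 1$ symmetric irreflexive relations on $V$. An \emph{arc} is a triple $e=(i,x,y)$ with $(x,y)\in E_i$. We take generators $a_v,b_v,d_v$ for each $v\in V$ and $c_e$ for each arc $e$, and put
\begin{align*}
 \Out_i(v)&:=\{c_{(i,v,y)} \mid (v,y)\in E_i\},\\
 \In(v)&:=\{c_{(i,x,v)} \mid 1\leq i\leq k,\ (x,v)\in E_i\}.
\end{align*}
Let $L(\Gamma)$ be the lattice presented by these generators and the relations
\begin{gather}
 a_v\leq d_v\vee\bigwedge S_1\vee\dots\vee\bigwedge S_k, \label{eq:R1} \tag{R1}\\
 a_v\wedge\Bigl(d_v\vee\bigvee T\Bigr)\leq b_v, \label{eq:R2} \tag{R2}
\end{gather}
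for all $v\in V$, all finite non-empty $S_i\subseteq\Out_i(v)$, and all finite $T\subseteq\In(v)$. Here and below, empty joins and meets occurring inside larger joins and meets are simply omitted. The lattice $L_k(\Omega)$ is $L(\Gamma)$ for $V=\Omega^k$, where $E_i$ relates two points if they differ in the $i$-th coordinate and in no other.

A \emph{separating coloring} of a graph assigns disjoint finite sets $A_v,B_v$ to each vertex $v$ so that $A_x\cap B_y\neq\emptyset$ whenever $x$ and $y$ are adjacent.

\begin{theorem} \label{thm:graphs}
Let $\Gamma=(V;E_1,\dots,E_k)$ be a system of graphs.
\begin{thmenumerate}
\item \label{it:nearly} $L(\Gamma)$ is nearly embeddable.
\item \label{it:iff} $L(\Gamma)$ embeds into a free lattice if and only if $V$ is a disjoint union of sets $V_1,\dots,V_k$, possibly empty, such that for each $i$ the graph induced by $E_i$ on $V_i$ has a separating coloring.
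\end{thmenumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:word}--\ref{sec:ext}. Its idea is easiest to see for $k=1$. In a free lattice containing $L(\Gamma)$, boundedness supplies one element $u_v$ below all of $\Out_1(v)$ that accounts for every relation~\eqref{eq:R1}, and one element $w_v$ above all of $\In(v)$ that accounts for every relation~\eqref{eq:R2}. These elements need not lie in $L(\Gamma)$. They satisfy $u_v\not\leq w_v$, and $u_x\leq w_y$ for adjacent $x,y$. For all other pairs, $L(\Gamma)$ cannot detect whether $u_x\leq w_y$. An embedding has to decide these comparabilities in a finitely separable way, and such a decision is a coloring.

By Lemma~\ref{lem:color} below, a graph with at most $2^{\aleph_0}$ vertices has a separating coloring if and only if it is countably chromatic. Hence:

\begin{corollary} \label{cor:chromatic}
Let $\Gamma$ be a graph with at most $2^{\aleph_0}$ vertices. Then $L(\Gamma)$ embeds into a free lattice if and only if $\Gamma$ is countably chromatic.
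\end{corollary}

\begin{example}
For the complete graph $\Gamma$ on $\omega_1$, the lattice $L(\Gamma)$ is nearly embeddable but is not a sublattice of a free lattice. So, already in ZFC, the general problem does not reduce to its countable case together with the corresponding problems for ordered sets and semilattices.
\end{example}

The next two corollaries, proved in Section~\ref{sec:set}, restrict the form that any description of the sublattices of free lattices can take. We identify a tree with its comparability graph.

\begin{corollary} \label{cor:forcing}
\leavevmode
\begin{thmenumerate}
\item \label{it:ccc} There is a nearly embeddable lattice that does not embed into a free lattice, but does so in a ccc forcing extension of the universe.
\item \label{it:MA} The statement that $L(T)$ embeds into a free lattice for every Aronszajn tree $T$ follows from Martin's Axiom $\mathrm{MA}(\aleph_1)$, and fails if there is a Suslin tree.
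\end{thmenumerate}
\end{corollary}

\begin{corollary} \label{cor:local}
Let $n\in\N=\{0,1,2,\dots\}$.
\begin{thmenumerate}
\item \label{it:incompact} There is a nearly embeddable lattice of cardinality $\aleph_{n+1}$ that does not embed into a free lattice, although all its sublattices of smaller cardinality do.
\item \label{it:logic} No class of sentences of $\mathcal{L}_{\infty\aleph_n}$ singles out the sublattices of free lattices among the nearly embeddable lattices.
\item \label{it:large} Under the axiom of constructibility, \ref{it:incompact} holds with any infinite successor cardinal in place of $\aleph_{n+1}$. If instead $\kappa$ is a strongly compact cardinal, then a lattice embeds into a free lattice as soon as its sublattices of cardinality less than $\kappa$ do.
\end{thmenumerate}
\end{corollary}

These results resemble the situation for abelian groups after Shelah's work on Whitehead's problem~\cite{Sh74}. The alephs enter Theorem~\ref{thm:CH} through a theorem of Kuratowski~\cite{Kur}, whose free set form was brought into lattice theory by Wehrung; see~\cite{Weh}.

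By Corollary~\ref{cor:forcing}, no condition that is invariant under ccc forcing can characterize embeddability. One can, however, characterize it by asking for an extension of the order.

\begin{theorem} \label{thm:ext}
A lattice $L$ embeds into a free lattice if and only if $L$ is an ordered subset of a finitely separable ordered set $Q$ with the following structure. Each $q\in Q$ has a rank in $\N$ and a finite set $N(q)\subseteq Q$ of elements of smaller rank, and for all $q\in Q$ and $s,s',t,t'\in L$:
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=12mm,itemsep=1mm]
\item \label{it:E1} if $q\leq t\vee t'$, $q\not\leq t$ and $q\not\leq t'$, then every upper bound in $Q$ of $\{r\in N(q)\mid r\leq t\vee t'\}$ is above $q$;
\item \label{it:E2} if $s\wedge s'\leq q$, $s\not\leq q$ and $s'\not\leq q$, then every lower bound in $Q$ of $\{r\in N(q)\mid s\wedge s'\leq r\}$ is below $q$;
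\item \label{it:E3} if the hypotheses of~\ref{it:E1} and~\ref{it:E2} both hold, then $s\wedge s'\leq r\leq t\vee t'$ for some $r\in N(q)$.
\end{enumerate}
If only~\ref{it:E1} is assumed, then $(L,\vee)$ embeds into the join semilattice of a free lattice, and dually for~\ref{it:E2}.
\end{theorem}

Condition~\ref{it:E3} is a local version of Dean's condition from~\cite{DMR}. Theorem~\ref{thm:ext} is not an intrinsic criterion, and its proof in Section~\ref{sec:ext} adapts the method of Freese and Nation~\cite{FN}. We use its last assertion to verify~\ref{it:N3} for $L(\Gamma)$.

\begin{remark}
Our examples do not bear on the countable part of the problem. For a countable lattice, embeddability into a free lattice is an analytic condition, so it cannot be changed by forcing. In this sense the cardinality $\aleph_1$ of the lattices in Corollary~\ref{cor:forcing}\ref{it:MA} is as small as possible.
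\end{remark}

\section{The word problem for $L(\Gamma)$}
\label{sec:word}

Terms are built with binary joins and meets, and we use the same letter for a term and its value. For an ordered set $P$ let $F(P)$ be the lattice freely generated by $P$. Thus $P$ is an ordered subset of $F(P)$, and each order preserving map from $P$ to a lattice extends uniquely to a homomorphism on $F(P)$. We need that $F(P)$ satisfies~\eqref{eq:W} and that each element of $P$ is join prime and meet prime in $F(P)$; see~\cite{Dean} and~\cite[Theorem 5.19]{FJN}. These facts decide any inequality between terms recursively from the order of the generators occurring in them. Hence $F(P_0)$ is a sublattice of $F(P)$ for each non-empty ordered subset $P_0$ of $P$.

Fix $\Gamma=(V;E_1,\dots,E_k)$. Introduce new symbols $a'_v$, $b'_v$, $w_v$ and $u_{v,i}$ for $v\in V$ and $1\leq i\leq k$. A set $R$ of pairs $(u_{x,i},w_y)$ is \emph{admissible} if
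\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=12mm,itemsep=1mm]
\item \label{it:A1} $(u_{x,i},w_y)\in R$ for every arc $(i,x,y)$;
\item \label{it:A2} for every $v\in V$ there is $i$ with $(u_{v,i},w_v)\notin R$.
\end{enumerate}
Since the $E_i$ are irreflexive, the set $R_0$ of pairs required by~\ref{it:A1} is admissible.

For admissible $R$, let $P_R$ consist of all the new symbols and all $c_e$ and $d_v$, with exactly the following strict comparabilities:
\[ u_{x,i}<c_{(i,x,y)}<w_y,\qquad d_v<w_v,\qquad u<w\ \text{ for } (u,w)\in R. \]
This relation is transitive by~\ref{it:A1}. Define $h(c_e):=c_e$, $h(d_v):=d_v$ and
\begin{equation} \label{eq:h}
 h(a_v):=a'_v\wedge(d_v\vee u_{v,1}\vee\dots\vee u_{v,k}),\qquad h(b_v):=b'_v\vee\bigl(h(a_v)\wedge w_v\bigr).
\end{equation}
These elements satisfy~\eqref{eq:R1} because $u_{v,i}$ is below $\Out_i(v)$, and~\eqref{eq:R2} because $w_v$ is above $\{d_v\}\cup\In(v)$. So we have a homomorphism
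\[ h\colon L(\Gamma)\to F(P_R). \]
We call the sets $\{a_v,b_v,d_v\}$ and $\{c_e\}$ the \emph{blocks} of generators of $L(\Gamma)$. The point of the next lemma is that it holds for every admissible $R$.

\begin{lemma} \label{lem:h}
For admissible $R$ the following hold.
\begin{thmenumerate}
\item \label{it:inj} $h$ is an embedding.
\item \label{it:ab} $a_v\not\leq b_v$ for all $v\in V$.
\item \label{it:block} If a generator $g$ of $L(\Gamma)$ is comparable with a term $t$, then some member of the block of $g$ occurs in $t$.
\end{thmenumerate}
\end{lemma}

\begin{proof}
For $p\in P_R$ let $p^\uparrow$ be the set of generators $g$ of $L(\Gamma)$ with $p\leq h(g)$, and $p^\downarrow$ the set of those with $h(g)\leq p$. These sets are as follows:
\begin{equation} \label{eq:table}
\begin{array}{c|cccccc}
 p & a'_v & b'_v & c_e & d_v & u_{v,i} & w_v\\ \hline
 p^\uparrow & \emptyset & \{b_v\} & \{c_e\} & \{d_v\} & \Out_i(v) & \emptyset\\
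 p^\downarrow & \{a_v\} & \emptyset & \{c_e\} & \{d_v\} & \emptyset & \{d_v\}\cup\In(v)
\end{array}
\end{equation}
Only the entries for $a_v$ and $b_v$ need an argument. If $p\leq h(a_v)$, then $p=a'_v$, and $p$ is below $d_v$ or some $u_{v,i}$ by join primeness. This is impossible. Consequently $p\leq h(b_v)$ holds only for $p=b'_v$. If $h(a_v)\leq p$, then by meet primeness either $p=a'_v$, or $p$ is above $d_v$ and all $u_{v,i}$. The second alternative forces $p=w_v$ and contradicts~\ref{it:A2}. Finally $h(b_v)\leq p$ forces $p=b'_v$, but $b'_v$ is above neither $h(a_v)$ nor $w_v$. This establishes~\eqref{eq:table}.

\begin{claim} \label{cl:prime}
Let $p\in P_R$ and let $t$ be a term. If $p\leq h(t)$, then $\bigwedge S\leq t$ for a non-empty set $S\subseteq p^\uparrow$ of generators occurring in $t$. Dually, if $h(t)\leq p$, then $t\leq\bigvee S$ for a non-empty set $S\subseteq p^\downarrow$ of generators occurring in $t$.
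\end{claim}

This follows by induction on $t$, since $p$ is join prime and meet prime.

\begin{claim} \label{cl:ab}
$h(a_x)\not\leq h(b_v)$ for all $x,v\in V$.
\end{claim}

Otherwise~\eqref{eq:W} and~\eqref{eq:h} give one of
\[ a'_x\leq h(b_v),\quad d_x\leq h(b_v),\quad h(a_x)\leq b'_v,\quad h(a_x)\leq w_v, \]
and each of these is excluded by~\eqref{eq:table}.

\begin{claim} \label{cl:gen}
Let $g$ be a generator and $t$ a term. If $h(g)\leq h(t)$, then $g\leq t$. If $h(t)\leq h(g)$, then $t\leq g$. In either case a member of the block of $g$ occurs in $t$.
\end{claim}

If $g$ is one of $b_v,c_e,d_v$, there is $p\leq h(g)$ with $p^\uparrow=\{g\}$. By Claim~\ref{cl:prime}, $h(g)\leq h(t)$ then implies that $g\leq t$ and that $g$ itself occurs in $t$. Likewise, if $g$ is one of $a_v,c_e,d_v$, then $h(t)\leq h(g)$ implies that $t\leq g$ and that $g$ occurs in $t$. Two cases remain, and we treat each by induction on $t$.

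{\bf Case 1:} $h(a_v)\leq h(t)$. If $t$ is a generator, it is not of the form $b_x$ by Claim~\ref{cl:ab}, so $t=a_v$ by the previous paragraph. If $t$ is a meet, apply the induction assumption to both meetands. Let $t=t_1\vee t_2$. By~\eqref{eq:W}, either $h(a_v)\leq h(t_j)$ for some $j$, and induction applies, or
\[ a'_v\leq h(t)\quad\text{or}\quad d_v\vee u_{v,1}\vee\dots\vee u_{v,k}\leq h(t). \]
The former is impossible by Claim~\ref{cl:prime}. In the latter case Claim~\ref{cl:prime} shows that $d_v$ occurs in $t$, that $d_v\leq t$, and that $\bigwedge S_i\leq t$ for finite non-empty sets $S_i\subseteq\Out_i(v)$. Hence $a_v\leq t$ by~\eqref{eq:R1}.

{\bf Case 2:} $h(t)\leq h(b_v)$. If $t$ is a generator, it is not of the form $a_x$ by Claim~\ref{cl:ab}, so $t=b_v$ as before. If $t$ is a join, apply the induction assumption to both joinands. Let $t=t_1\wedge t_2$. By~\eqref{eq:W}, either $h(t_j)\leq h(b_v)$ for some $j$, and induction applies, or
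\[ h(t)\leq b'_v\quad\text{or}\quad h(t)\leq h(a_v)\wedge w_v. \]
The former is impossible by Claim~\ref{cl:prime}. In the latter case $a_v$ occurs in $t$, we have $t\leq a_v$, and Claim~\ref{cl:prime} gives $t\leq d_v\vee\bigvee T$ for a finite $T\subseteq\In(v)$. Hence $t\leq b_v$ by~\eqref{eq:R2}. This proves Claim~\ref{cl:gen}.

Items~\ref{it:ab} and~\ref{it:block} follow from Claims~\ref{cl:ab} and~\ref{cl:gen}. For~\ref{it:inj} we show that $h(s)\leq h(t)$ implies $s\leq t$, by induction on the sum of the lengths of $s$ and $t$. If $s$ or $t$ is a generator, use Claim~\ref{cl:gen}. If $s$ is a join or $t$ is a meet, induction applies directly. If $s$ is a meet and $t$ is a join, it applies after one use of~\eqref{eq:W} in $F(P_R)$.
\end{proof}

For non-empty $V_0\subseteq V$ let $\Gamma|V_0$ be the system induced on $V_0$.

\begin{lemma} \label{lem:restrict}
The natural homomorphism $L(\Gamma|V_0)\to L(\Gamma)$ is an embedding.
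\end{lemma}

\begin{proof}
The ordered set $P_{R_0}$ formed for $\Gamma|V_0$ is an ordered subset of the one formed for $\Gamma$. So the composite of the natural homomorphism with $h$ is injective, by Lemma~\ref{lem:h}\ref{it:inj} for $\Gamma|V_0$.
\end{proof}

The following interpolation argument extends the known fact that free lattices are finitely separable~\cite{FN}.

\begin{lemma} \label{lem:sep}
Let $K$ be a lattice satisfying~\eqref{eq:W} whose generating set is partitioned into finite blocks. Assume that whenever a generator $g$ is comparable with a term $t$, some member of the block of $g$ occurs in $t$. Then $K$ is finitely separable. In particular $F(X)$ and $L(\Gamma)$ are finitely separable.
\end{lemma}

\begin{proof}
Fix a term for each element of $K$. Let $\dep(t)$ be the depth of $t$, with generators at depth $0$, and let $\supp(t)$ be the union of the blocks with a member occurring in $t$. For finite $Y\subseteq K$ put $Y^{(0)}:=Y$, and let $Y^{(n+1)}$ consist of the joins and the meets of non-empty subsets of $Y^{(n)}$. These sets are finite and increase with $Y$ and with $n$. Let $A(t)$ and $B(t)$ consist of the members of $\supp(t)^{(2\dep(t)+1)}$ that lie above $t$ and below $t$, respectively.

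Let $s\leq t$ and $Y:=\supp(s)\cap\supp(t)$. By duality we may assume $\dep(s)\leq\dep(t)$. Adjoin a new greatest element $1$ to $K$. For each subterm $s'$ of $s$ let $m(s')$ be the meet of all $y\in Y$ with $s'\leq y$, and define
\[ r(s'):=\begin{cases} m(s') & \text{if } s' \text{ is a generator},\\ m(s')\wedge\bigl(r(s_1)\vee r(s_2)\bigr) & \text{if } s'=s_1\vee s_2,\\ m(s')\wedge r(s_1)\wedge r(s_2) & \text{if } s'=s_1\wedge s_2. \end{cases} \]
By induction $s'\leq r(s')$ and $r(s')\in Y^{(2\dep(s')+1)}\cup\{1\}$.

We claim that $s'\leq t'$ implies $r(s')\leq t'$ for all subterms $s'$ of $s$ and $t'$ of $t$. If one of $s',t'$ is a generator, then that generator belongs to $Y$ by hypothesis, so $r(s')\leq m(s')\leq t'$. Otherwise we use induction on the sum of the lengths. It applies directly when $s'$ is a join or $t'$ is a meet, and after one use of~\eqref{eq:W} in the remaining case. Hence $s\leq r(s)\leq t$, and $r(s)\in A(s)\cap B(t)$.

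The hypotheses hold for $F(X)$ with one-element blocks, and for $L(\Gamma)$ by Lemma~\ref{lem:h}.
\end{proof}

Lemmas~\ref{lem:h} and~\ref{lem:sep} show that $L(\Gamma)$ satisfies~\ref{it:N1}.

\section{Embeddings correspond to colorings}
\label{sec:color}

We first compare separating colorings with ordinary ones. Part~\ref{it:cube} is the usual density argument for Cantor cubes; compare~\cite{NS} for related bounds on ordered subsets of free lattices.

\begin{lemma} \label{lem:color}
\leavevmode
\begin{thmenumerate}
\item \label{it:count} Every countably chromatic graph has a separating coloring.
\item \label{it:cube} Let $\lambda$ be infinite. A graph with at most $2^\lambda$ vertices that has a separating coloring has chromatic number at most $\lambda$.
\item \label{it:clique} A disjoint union of complete graphs has a separating coloring if and only if each of them is countable.
\end{thmenumerate}
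\end{lemma}

\begin{proof}
\ref{it:count} For a vertex $v$ of color $n\in\N$ put
\[ A_v:=\{(n,0)\}\cup\{(m,1)\mid m<n\},\qquad B_v:=\{(n,1)\}\cup\{(m,0)\mid m<n\}. \]
These sets are disjoint. If $x,y$ have different colors, the smaller being $m$, then $A_x\cap B_y$ contains $(m,0)$ or $(m,1)$.

\ref{it:cube} We may regard all $A_v,B_v$ as subsets of the space $\{0,1\}^\lambda$, which has $\lambda$ clopen subsets. Color $v$ by a clopen set that contains $A_v$ and misses $B_v$. For adjacent $x,y$, a point of $A_x\cap B_y$ lies in the color of $x$ but not in the color of $y$.

\ref{it:clique} Use~\ref{it:count} for one direction. For the other, apply~\ref{it:cube} with $\lambda=\aleph_0$ to a complete subgraph with $\aleph_1$ vertices.
\end{proof}

For $a\in F(X)$ fix a term representing $a$, and let $\Sub(a)$ be the finite set of values of its subterms. The next lemma and its dual are the standard form in which we use boundedness.

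\begin{lemma} \label{lem:cover}
If $a\leq y_1\vee\dots\vee y_n$ in $F(X)$, then the set
\[ \Sigma:=\{s\in\Sub(a)\mid s\leq y_j \text{ for some } j\} \]
is non-empty and $a\leq\bigvee\Sigma$.
\end{lemma}

\begin{proof}
We show by induction that every subterm $s$ with $s\leq y_1\vee\dots\vee y_n$ is below the join of a non-empty subset of $\Sigma$. A generator is join prime and so belongs to $\Sigma$. For a join apply induction to both joinands. For a meet, \eqref{eq:W} shows that $s\in\Sigma$ or that induction applies to a meetand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}\ref{it:iff}]
First assume that $L(\Gamma)$ is a sublattice of $F(X)$. Let the sets $A(\cdot),B(\cdot)$ witness that $F(X)$ is finitely separable. If a vertex $v$ has no neighbor in $E_i$ for some $i$, we place it in $V_i$ for one such $i$ and put $A_v:=B_v:=\emptyset$. For all other vertices we use the following.

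\begin{claim} \label{cl:st}
Let $v\in V$ be such that all $\Out_i(v)$ are non-empty. Then there are an index $i(v)$ and $s_v,t_v\in F(X)$ such that $s_v$ is a lower bound of $\Out_{i(v)}(v)$, $t_v$ is an upper bound of $\In(v)$, and $s_v\not\leq t_v$.
\end{claim}

Since $\Sub(a_v)$ is finite, there are finite non-empty $S_i\subseteq\Out_i(v)$ such that every member of $\Sub(a_v)$ below $\bigwedge S_i$ is a lower bound of all of $\Out_i(v)$. Let $\Sigma$ consist of the members of $\Sub(a_v)$ that are below $d_v$ or are lower bounds of some $\Out_i(v)$. By~\eqref{eq:R1} and Lemma~\ref{lem:cover},
\begin{equation} \label{eq:Sigma}
 a_v\leq\bigvee\Sigma.
\end{equation}
Similarly let $\Theta$ consist of the members of $\Sub(b_v)$ that are upper bounds of $\{d_v\}\cup\In(v)$. Choose a finite $T\subseteq\In(v)$ such that every member of $\Sub(b_v)$ above $d_v\vee\bigvee T$ lies in $\Theta$. By~\eqref{eq:R2} and the dual of Lemma~\ref{lem:cover},
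\begin{equation} \label{eq:Theta}
 a_v\wedge\bigwedge\Theta\leq b_v.
\end{equation}
If every member of $\Sigma$ were below every member of $\Theta$, then~\eqref{eq:Sigma} and~\eqref{eq:Theta} would give $a_v\leq b_v$, contrary to Lemma~\ref{lem:h}\ref{it:ab}. So $s_v\not\leq t_v$ for some $s_v\in\Sigma$ and $t_v\in\Theta$. As $d_v\leq t_v$, we have $s_v\not\leq d_v$. Hence $s_v$ is a lower bound of some $\Out_i(v)$, and Claim~\ref{cl:st} is proved.

Place $v$ in $V_{i(v)}$, and put $A_v:=A(s_v)$ and $B_v:=B(t_v)$. These sets are disjoint because $s_v\not\leq t_v$. If $x,y\in V_i$ and $(x,y)\in E_i$, then both vertices were placed by Claim~\ref{cl:st}, and
\[ s_x\leq c_{(i,x,y)}\leq t_y. \]
So $A_x\cap B_y\neq\emptyset$, and we have a separating coloring on each $V_i$.

Conversely, assume that $V_1,\dots,V_k$ and the colorings $A_v,B_v$ are given. Take new symbols $*_0,*_1,\dots,*_k$. For $v\in V_j$ put
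\begin{align*}
 A_{v,j}&:=A_v\cup\{*_j\},\\
 A_{v,i}&:=\{*_0\}\quad\text{for } i\neq j,\\
 B'_v&:=B_v\cup\{*_i\mid 0\leq i\leq k,\ i\neq j\},
\end{align*}
and let
\[ R:=\{(u_{x,i},w_y)\mid A_{x,i}\cap B'_y\neq\emptyset\}. \]
Then~\ref{it:A2} holds because $A_{v,j}\cap B'_v=\emptyset$ for $v\in V_j$. For~\ref{it:A1} let $(i,x,y)$ be an arc. The set $A_{x,i}\cap B'_y$ contains $*_0$ if $x\notin V_i$, contains $*_i$ if $x\in V_i$ and $y\notin V_i$, and contains $A_x\cap B_y\neq\emptyset$ if $x,y\in V_i$. So $R$ is admissible. By Lemma~\ref{lem:h}\ref{it:inj} it suffices to embed $F(P_R)$ into a free lattice.

Let $Y$ be the union of all $A_{v,i}$ and $B'_v$, and let $X$ consist of $Y$ and a new symbol $\bar p$ for each $p\in P_R$. Define $\sigma\colon P_R\to F(X)$ by
\begin{align*}
 \sigma(u_{v,i})&:=\bar u_{v,i}\wedge\bigwedge A_{v,i},\\
 \sigma(w_v)&:=\bar w_v\vee\bar d_v\vee\bigvee B'_v,\\
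 \sigma(c_e)&:=\bigl(\bar c_e\vee\sigma(u_{x,i})\bigr)\wedge\sigma(w_y)\quad\text{for } e=(i,x,y),
\end{align*}
and $\sigma(p):=\bar p$ for all other $p$. If $(u,w)\in R$, then some element of $Y$ lies between $\sigma(u)$ and $\sigma(w)$. It follows that $\sigma$ preserves order, so it extends to a homomorphism $\sigma\colon F(P_R)\to F(X)$.

Let $\varphi$ be the homomorphism from $F(X)$ to the lattice of ideals of $F(P_R)$, the empty ideal included, that sends $\bar p$ to the principal ideal ${\downarrow}p$ and sends $z\in Y$ to the ideal generated by $\{u_{x,i}\mid z\in A_{x,i}\}$. Then $\varphi(z)\supseteq{\downarrow}u_{v,i}$ for $z\in A_{v,i}$. By the definition of $R$, also $\varphi(z)\subseteq{\downarrow}w_v$ for $z\in B'_v$. Hence $\varphi\sigma(p)={\downarrow}p$ for all $p\in P_R$, and therefore for all $p\in F(P_R)$. Thus $\sigma$ is injective.
\end{proof}

We can now verify~\ref{it:N2}. By Lemma~\ref{lem:restrict}, a countable sublattice of $L(\Gamma)$ lies in $L(\Gamma|V_0)$ for a countable set $V_0$. That lattice embeds into a free lattice by Theorem~\ref{thm:graphs}\ref{it:iff} and Lemma~\ref{lem:color}\ref{it:count}, with all of $V_0$ taken as the first part of the partition.

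\section{Finitely separable extensions}
\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
If $L$ is a sublattice of $F(X)$, take $Q:=F(X)$, and let the rank of $q$ be the length of a shortest term for $q$. Put $N(q):=\emptyset$ for $q\in X$, and $N(q):=\{q_1,q_2\}$ if the chosen shortest term is $q_1\vee q_2$ or $q_1\wedge q_2$. For $q\in X$ the hypotheses of~\ref{it:E1} and~\ref{it:E2} never hold. Let $q=q_1\vee q_2$. The set in~\ref{it:E1} is then $\{q_1,q_2\}$, so~\ref{it:E1} holds. Under the hypothesis of~\ref{it:E2}, condition~\eqref{eq:W} gives $s\wedge s'\leq q_j\leq q$ for some $j$. This yields~\ref{it:E2} and~\ref{it:E3}. The case $q=q_1\wedge q_2$ is dual.

For the converse let $Q$ be given with~\ref{it:E1}, and possibly also with~\ref{it:E2} and~\ref{it:E3}.

\begin{claim} \label{cl:wo}
There are a well-ordering of $Q$ and finite sets $M(q)\subseteq Q$ such that all members of $N(q)\cup M(q)$ precede $q$, and such that the following holds. If $p$ precedes $q$ and is comparable with $q$, then some member of $M(q)$ lies between $p$ and $q$ in the order of $Q$, the endpoints included.
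\end{claim}

Call a subset of $Q$ closed if it contains $A(q)\cup B(q)\cup N(q)$ whenever it contains $q$. Each element lies in a countable closed set. So we can write $Q=\bigcup_{\xi<\kappa}C_\xi$ with each $C_\xi$ countable and closed. The sets $D_\xi:=\bigcup_{\eta<\xi}C_\eta$ are closed too. Arrange the layers $C_\xi\setminus D_\xi$ by increasing $\xi$, and order each layer in type at most $\omega$ so that $N(q)$ precedes $q$. This is possible because ranks decrease, so that each element generates a finite set under $N$.

For $q\in C_\xi\setminus D_\xi$ let $M(q)$ consist of the predecessors of $q$ in its layer and the members of $(A(q)\cup B(q))\cap D_\xi$. If $p$ precedes $q$ in the same layer, then $p\in M(q)$. If $p\in D_\xi$ and $p\leq q$, then $A(p)\cap B(q)$ is a non-empty subset of $M(q)$, and dually if $p\geq q$. This proves Claim~\ref{cl:wo}.

Let $\mathcal{U}(q)$ be the collection of the sets $\{r\in N(q)\mid r\leq t\vee t'\}$ for all $t,t'$ satisfying the hypothesis of~\ref{it:E1}. If~\ref{it:E2} and~\ref{it:E3} are assumed, define $\mathcal{W}(q)$ dually from~\ref{it:E2}. Otherwise let $\mathcal{W}(q):=\emptyset$. These collections are finite. Their members are non-empty: for instance, $t$ is an upper bound of the empty set, and $q\not\leq t$.

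Take a free generator $x_q$ for each $q\in Q$. By recursion along the well-ordering define
\begin{align*}
 f_0(q)&:=\Bigl(x_q\wedge\bigwedge_{U\in\mathcal{U}(q)}\bigvee f(U)\Bigr)\vee\bigvee_{W\in\mathcal{W}(q)}\bigwedge f(W)\vee\bigvee_{r\in M(q),\, r\leq q}f(r),\\
 f(q)&:=f_0(q)\wedge\bigwedge_{r\in M(q),\, r\geq q}f(r).
\end{align*}

\begin{claim} \label{cl:mono}
$p\leq q$ if and only if $f(p)\leq f(q)$.
\end{claim}

Let $p<q$, and use induction on the later of the two. If $p$ is later, there is $r\in M(p)$ with $p\leq r\leq q$, and $f(p)\leq f(r)\leq f(q)$. If $q$ is later, there is $r\in M(q)$ with $p\leq r\leq q$, so $f(p)\leq f(r)\leq f_0(q)$. Also $f(p)\leq f(r')$ for all $r'\in M(q)$ above $q$, by induction. Thus $f(p)\leq f(q)$.

For the other direction let $\varphi$ be the homomorphism into the Dedekind--MacNeille completion of $Q$ with $\varphi(x_q)=q$. In that completion $\bigwedge W\leq q\leq\bigvee U$ for all $W\in\mathcal{W}(q)$ and $U\in\mathcal{U}(q)$, by~\ref{it:E1} and~\ref{it:E2}. By induction $\varphi f(q)=q$ for all $q$, and Claim~\ref{cl:mono} follows.

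\begin{claim} \label{cl:join}
If $t,t'\in L$ and $q\leq t\vee t'$, then $f(q)\leq f(t)\vee f(t')$.
\end{claim}

We use induction on $q$. By Claim~\ref{cl:mono} we may assume $q\not\leq t$ and $q\not\leq t'$. We check that every joinand of $f_0(q)$ is below $f(t)\vee f(t')$. For the first, apply induction to the members of the set $U\in\mathcal{U}(q)$ belonging to $t,t'$. Each $W\in\mathcal{W}(q)$ contains an element $r\leq t\vee t'$ by~\ref{it:E3}, and induction applies to $r$. It also applies to every $r\in M(q)$ below $q$. This proves Claim~\ref{cl:join}.

By Claims~\ref{cl:mono} and~\ref{cl:join}, the restriction of $f$ to $L$ is injective and preserves joins. This gives the last assertion of the theorem for~\ref{it:E1}, and the assertion for~\ref{it:E2} is its dual.

Finally assume all three conditions. We show by induction on $q$ that $s\wedge s'\leq q$ implies $f(s)\wedge f(s')\leq f(q)$ for $s,s'\in L$. Again we may assume $s\not\leq q$ and $s'\not\leq q$. For the set $W\in\mathcal{W}(q)$ belonging to $s,s'$, induction gives
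\[ f(s)\wedge f(s')\leq\bigwedge f(W)\leq f_0(q). \]
It also gives $f(s)\wedge f(s')\leq f(r)$ for all $r\in M(q)$ above $q$. So $f(s)\wedge f(s')\leq f(q)$. Hence $f$ preserves meets on $L$ as well, and is a lattice embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}\ref{it:nearly}]
Only~\ref{it:N3} remains. Identify $L:=L(\Gamma)$ with its image under $h$ in $F(P_{R_0})$, and let $Q$ be the ordered subset consisting of $L$ and all $u_{v,i}$. By~\eqref{eq:table} and Claim~\ref{cl:prime}, no element of $L$ is below any $u_{v,i}$, and each $t\in L$ is above only finitely many of them. So $Q$ is finitely separable: add these finitely many elements to $B(t)$, and put $A(u_{v,i}):=B(u_{v,i}):=\{u_{v,i}\}$.

Give the $u_{v,i}$ and $d_v$ rank $0$, and give every other element the length of a shortest term for it as rank. Put $N(q):=\emptyset$ if $q$ is one of $u_{v,i},b_v,c_e,d_v$. For these $q$ the hypothesis of~\ref{it:E1} never holds, by join primeness in $F(P_{R_0})$ and Claim~\ref{cl:prime}. Put
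\[ N(a_v):=\{d_v,u_{v,1},\dots,u_{v,k}\}. \]
If $a_v$ satisfies the hypothesis of~\ref{it:E1}, then $N(a_v)$ lies below $t\vee t'$, as in Case 1 of Lemma~\ref{lem:h}. Since $a_v\leq\bigvee N(a_v)$, condition~\ref{it:E1} holds. For any other $q$ let $N(q)$ consist of the values of the two immediate subterms of a shortest term. Then~\ref{it:E1} follows from~\eqref{eq:W}, just as for $F(X)$ above. By Theorem~\ref{thm:ext}, $(L,\vee)$ embeds into a free lattice.

For meets let $Q$ consist of $L$ and all $w_v$. No element of $L$ is above any $w_v$, and each is below only finitely many, so $Q$ is again finitely separable. Give the $w_v$ and $a_v$ rank $0$. Put $N(q):=\emptyset$ if $q$ is one of $w_v,a_v,c_e,d_v$, put $N(b_v):=\{a_v,w_v\}$, and treat all other elements as before. Then~\ref{it:E2} holds by the dual argument, with Case 2 of Lemma~\ref{lem:h} in place of Case 1. So $(L,\wedge)$ embeds into a free lattice.
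\end{proof}

Thus the extensions required for joins and for meets always exist separately. The coloring is needed in order to combine them.

\section{Dependence on the axioms of set theory}
\label{sec:set}

Note that $|L(\Gamma)|=|V|$ for infinite $V$, since the $d_v$ are distinct by Lemma~\ref{lem:h}.

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
The lattice $L_k(\Omega)$ is nearly embeddable by Theorem~\ref{thm:graphs}\ref{it:nearly}. The graph $(\Omega^k,E_i)$ is a disjoint union of complete graphs, one on each line parallel to the $i$-th axis. By Theorem~\ref{thm:graphs}\ref{it:iff} and Lemma~\ref{lem:color}\ref{it:clique}, $L_k(\Omega)$ embeds into a free lattice if and only if
\[ \Omega^k=V_1\cup\dots\cup V_k, \]
where each $V_i$ meets every line parallel to the $i$-th axis in a countable set. By Kuratowski's Theorem~\cite{Kur}, whose case $k=2$ is due to Sierpi\'nski, such a decomposition exists if and only if $|\Omega|<\aleph_k$.
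\end{proof}

A tree is \emph{special} if it is a countable union of antichains, that is, if its comparability graph is countably chromatic. Baumgartner, Malitz and Reinhardt~\cite{BMR} proved that every tree without uncountable chains becomes special in a ccc forcing extension, and that under $\mathrm{MA}(\aleph_1)$ every Aronszajn tree is special.

\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
\ref{it:ccc} Let $T$ be the well-known tree of all injective maps from countable ordinals to $\N$, ordered by extension. It has cardinality $2^{\aleph_0}$ and no uncountable chain. If $\gamma\colon T\to\N$ were a proper coloring, the recursion $t(\alpha):=\gamma(t{\restriction}\alpha)$ would define an injection $t\colon\omega_1\to\N$. So $T$ is not special, and $L(T)$ does not embed into a free lattice by Corollary~\ref{cor:chromatic}.

Pass to a ccc extension in which this same tree $T$ is special. The presentation of $L(T)$ defines the same lattice there, because an inequality holds in a presented lattice if and only if it has a finite derivation from the relations. By Corollary~\ref{cor:chromatic}, applied in the extension, $L(T)$ now embeds into a free lattice.

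\ref{it:MA} An Aronszajn tree has cardinality $\aleph_1$, so by Corollary~\ref{cor:chromatic} its lattice embeds into a free lattice exactly when the tree is special. Under $\mathrm{MA}(\aleph_1)$ this is always the case. A Suslin tree is an Aronszajn tree whose antichains are countable, so it is not special.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
\ref{it:incompact} By Theorem~\ref{thm:CH}, $L_{n+1}(\omega_{n+1})$ does not embed into a free lattice. By Lemma~\ref{lem:restrict}, each sublattice of smaller cardinality is contained in $L_{n+1}(\Omega)$ for some $\Omega\subseteq\omega_{n+1}$ of cardinality $\aleph_n$, and that lattice does embed.

\ref{it:logic} Consider $L_{n+1}(\omega_n)$ and $L_{n+1}(\omega_{n+1})$. Both are nearly embeddable, and only the first embeds into a free lattice. By Lemma~\ref{lem:restrict}, every bijection between non-empty subsets of $\omega_n$ and $\omega_{n+1}$ of cardinality less than $\aleph_n$ induces an isomorphism between the corresponding sublattices. Any set of fewer than $\aleph_n$ elements of either lattice involves fewer than $\aleph_n$ ordinals. So each of these isomorphisms extends to another one whose domain, or range, contains such a set. By the back-and-forth criterion~\cite{Dic}, the two lattices satisfy the same sentences of $\mathcal{L}_{\infty\aleph_n}$.

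\ref{it:large} Assume the axiom of constructibility and let $\lambda$ be infinite. By a theorem of Shelah~\cite{Sh90}, there is a graph $\Gamma$ with $\lambda^+$ vertices and chromatic number $\lambda^+$ all of whose subgraphs with at most $\lambda$ vertices are countably chromatic. It has no separating coloring by Lemma~\ref{lem:color}\ref{it:cube}. By Theorem~\ref{thm:graphs}, Lemma~\ref{lem:restrict} and Lemma~\ref{lem:color}\ref{it:count}, $L(\Gamma)$ is as required.

The last statement is the usual ultraproduct argument. Let $\kappa$ be strongly compact, and let $I$ be the set of non-empty subsets of a lattice $L$ of cardinality less than $\kappa$. Assume that the sublattice generated by each $S\in I$ embeds into some $F(X_S)$. There is a countably complete ultrafilter on $I$ containing $\{S\in I\mid a\in S\}$ for every $a\in L$. The given embeddings induce an embedding of $L$ into the ultraproduct of the $F(X_S)$. There are only countably many terms up to renaming of variables, so by countable completeness this ultraproduct is generated by the ultraproduct of the sets $X_S$. It is freely generated by that set, since a relation between finitely many distinct generators would hold between distinct free generators of some factor.
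\end{proof}

\end{document}
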